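\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\ty}{\diamond}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\gr}{\mathrm{gr}}

\title{Magnitude, path and coarse homology\\ by inserting one vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give short self-contained proofs of Asao's theorems on the {\it Borel--Moore} and {\it uniformly finite} magnitude--path spectral sequences of a locally finite graph. These are the identification of the early pages and of the limit, the product formula for the first page, the Mayer--Vietoris sequences, and the degeneration for diagonal graphs.

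Our tool is one elementary lemma, which contracts a complex of tuples by inserting a vertex without changing the length. Repeating a vertex gives normalization, and inserting the projection of a vertex gives excision. Since the lemma applies directly to infinite chains and to bounded chains, we need neither homological algebra of normed groups, nor the excision theorem of Hepworth--Willerton, nor a comparison theorem for spectral sequences.
\end{abstract}

\tableofcontents

\section{Introduction}

The {\it coarse homology} of Roe \cite{Roe} and the {\it uniformly finite homology} of Block--Weinberger \cite{BW} can both be computed, for a locally finite graph $X$, from infinite sums of tuples of vertices \cite{NY}. Write $L(x_0,\dots,x_n)=\sum_{i<n}d(x_i,x_{i+1})$ for the length of a tuple. The first theory is the homology $H^{\rm BM}_\ast(X)$ of
\[
C^{\rm BM}_n(X)=\Bigl\{\sum_{\sigma\in X^{n+1}}f(\sigma)\sigma\ \Bigm|\ f(\sigma)\in\Z,\ \sup_{f(\sigma)\neq0}L(\sigma)<\infty\Bigr\}.
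\]
The second, for $X$ of bounded geometry, is the homology $H^{\rm uf}_\ast(X)$ of the subcomplex $C^{\rm uf}_\ast(X)$ of chains with bounded coefficients. We treat them together. {\it The symbol $\ty$ stands for ${\rm BM}$ or ${\rm uf}$, and bounded geometry is assumed whenever $\ty={\rm uf}$.}

Asao \cite{As} recently filtered these complexes by length, and related the resulting spectral sequences $E^{\ty,r}_{p,q}(X)$ to infinite-chain versions $\MH^\ty$ and $\PH^\ty$ of {\it magnitude homology} \cite{HW} and {\it path homology} \cite{GLMY}. The results are stated as four theorems \cite[Theorems~1.1--1.4]{As}, in which our $H^{\rm BM}_\ast$ is written $H_\ast$. We reprove all four under the same hypotheses and with the same numbering. The first describes the spectral sequence.

\begin{thm}[Propositions \ref{converge} and \ref{second}]\label{T1}
Let $X$ be a locally finite graph. Then $E^{\ty,r}_{p,q}(X)$ converges to $H^\ty_\ast(X)$, and
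\[
E^{\ty,1}_{p,q}(X)\cong\MH^\ty_{p+q,p}(X),\qquad E^{\ty,2}_{p,0}(X)\cong\PH^\ty_p(X)
\]
whenever $p\geq0$ and $p+q\geq0$.
\end{thm}

The case of finite graphs goes back to \cite{HW,A}; see also \cite{DIMZ}. The proof in \cite{As} quotes the normalization and convergence theorems, identifies diagonal magnitude homology with path chains, and then matches $d^1$ with the path differential. It is already short, and the saving here is modest. We read $E^2_{p,0}$ and $E^\infty_{p,q}$ off their defining quotients without computing $d^1$, and normalization is a special case of our lemma. The larger savings are in the next two theorems. Let $\MH^x_{\ast,\ell}(X)$ be the magnitude homology of tuples starting at $x$.

\begin{thm}[Proposition \ref{product}]\label{T2}
Let $X$ be a locally finite graph. Then
\[
\MH^{\rm BM}_{n,\ell}(X)\cong\prod_{x\in X}\MH^x_{n,\ell}(X),\qquad
\MH^{\rm uf}_{n,\ell}(X)\cong\overset{b}{\prod_{x\in X}}\MH^x_{n,\ell}(X).
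\]
In the second formula $X$ has bounded geometry, and the right-hand side is the group of families of bounded norm.
\end{thm}

For the second formula, \cite{As} develops a pre-abelian category of normed groups and an exactness theorem for uniformly strict families of morphisms. We keep only the observation behind that proof, that there are finitely many local configurations, and apply it to the cycle which is to be filled.

The main application in \cite{As} concerns {\it projecting decompositions} (Definition \ref{decomp}).

\begin{thm}[Propositions \ref{MVH}, \ref{MVM}, \ref{MVP} and \ref{MVE}]\label{T3}
Let $(X;G,K)$ be a projecting decomposition of a locally finite graph, with $U=G\cap K$ and projecting map $\pi:G\to U$. There are split exact sequences
\[
0\to\MH^\ty_{n,\ell}(U)\to\MH^\ty_{n,\ell}(G)\oplus\MH^\ty_{n,\ell}(K)\to\MH^\ty_{n,\ell}(X)\to0
\]
and long exact sequences
\begin{gather*}
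\cdots\to\PH^\ty_n(U)\to\PH^\ty_n(G)\oplus\PH^\ty_n(K)\to\PH^\ty_n(X)\to\PH^\ty_{n-1}(U)\to\cdots,\\
\cdots\to H^\ty_n(U)\to H^\ty_n(G)\oplus H^\ty_n(K)\to H^\ty_n(X)\to H^\ty_{n-1}(U)\to\cdots.
\end{gather*}
If the fibers of $\pi$ are finite, and of bounded cardinality when $\ty={\rm uf}$, then for all $r\geq1$ and all $p,q$ the sequence
\[
0\to E^{\ty,r}_{p,q}(U)\to E^{\ty,r}_{p,q}(G)\oplus E^{\ty,r}_{p,q}(K)\to E^{\ty,r}_{p,q}(X)\to0
\]
is split exact. In each case, the maps into and out of the direct sum are induced by $f\mapsto(f,-f)$ and $(f,f')\mapsto f+f'$.
\end{thm}

The proof in \cite{As} starts from the excision theorem for ordinary magnitude homology \cite[Theorem~6.5]{HW}. It separates that theorem by initial points, reassembles it with the theory of normed groups, and reaches $H^\ty_\ast$ through a filtered mapping cone and the comparison theorem. We know two approaches to the excision theorem itself. Hepworth--Willerton \cite{HW}, followed by Bottinelli--Kaiser \cite{BK}, use two successive filtrations to reduce to tuples which cross $U$ once, and contract these by inserting a projected vertex. Tajima--Yoshinaga \cite[Section~5]{TY}, in work extending that of Roff \cite{Roff}, make this insertion at the first crossing of an arbitrary tuple. They prove that it gives an acyclic and bounded matching, and apply discrete Morse theory for infinite complexes. (The excision theorem of Hepworth--Roff \cite[Theorem~6.5 and Remark~6.7]{HR} concerns a different class of decompositions.)

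We use the same insertion $h$, and we iterate $1-\del h-h\del$ as in Forman's gradient flow \cite{F}. Neither idea is new. Our observation is that on the whole unnormalized complex they need no matching and no reduction step. Modulo tuples lying in $G$ or in $K$, each iteration lowers the number of entries outside $U$ and does not increase the length. The process therefore stops after a number of steps depending only on the degree, so it applies unchanged to infinite chains and to bounded chains. This proves excision at every level of the length filtration (Proposition \ref{excision}), and all of Theorem \ref{T3} then comes from one short exact sequence of complexes.

Finally, a graph is {\it diagonal} if its ordinary magnitude homology $\MH_{n,\ell}$ vanishes for $n\neq\ell$.

\begin{thm}[Proposition \ref{diagonal}]\label{T4}
If a locally finite graph $X$ is diagonal, then $E^{\ty,r}_{p,q}(X)$ degenerates at the $E^2$-page and $\PH^\ty_p(X)\cong H^\ty_p(X)$ for every $p\geq0$.
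\end{thm}

We assume only elementary homological algebra and the construction of the spectral sequence of a filtered complex. All other references are given for attribution.

\paragraph{Organization of the paper.}
Section \ref{prelim} fixes terminology for filtered complexes and graphs. Section \ref{tuples} proves the insertion lemma and deduces normalization. Section \ref{homologies} defines the homology groups and proves Theorem \ref{T2}. Theorems \ref{T1} and \ref{T4} are proved in Section \ref{mpss}, and Theorem \ref{T3} in Section \ref{mv}.

\section{Preliminaries}\label{prelim}
This section sets up notation and records the three metric facts that we need about projecting decompositions.

\subsection{Filtered complexes}\label{filtered}
A {\it filtered complex} is a chain complex $C$ of abelian groups which is the union of increasing subcomplexes $F_\ell C$, with $F_\ell C=0$ for $\ell<0$. Subcomplexes and quotients carry the induced filtrations. We put $\gr_\ell C=F_\ell C/F_{\ell-1}C$, and we let $F_\ell H_n(C)$ be the image of $H_n(F_\ell C)$ in $H_n(C)$. The spectral sequence of $C$ is given by
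\begin{equation}\label{pages}
\begin{gathered}
Z^r_{p,q}=F_pC_{p+q}\cap\del^{-1}(F_{p-r}C_{p+q-1}),\qquad
B^r_{p,q}=F_pC_{p+q}\cap\del(F_{p+r}C_{p+q+1}),\\
E^r_{p,q}=Z^r_{p,q}\big/\bigl(Z^{r-1}_{p-1,q+1}+B^{r-1}_{p,q}\bigr).
\end{gathered}
\end{equation}
The same quotient with $Z^\infty=\bigcap_rZ^r$ and $B^\infty=\bigcup_rB^r$ defines $E^\infty$. The boundary induces $d^r:E^r_{p,q}\to E^r_{p-r,q+r-1}$, and there are natural isomorphisms $E^1_{p,q}\cong H_{p+q}(\gr_pC)$ and $E^{r+1}\cong H(E^r,d^r)$ \cite[Section~5.4]{Wei}. As in \cite{As}, {\it convergence} means that the subgroups $F_pH_n(C)$ have union $H_n(C)$ and intersection $0$, and that $E^\infty_{p,q}\cong F_pH_{p+q}(C)/F_{p-1}H_{p+q}(C)$.

A {\it filtered quasi-isomorphism} is a chain map which restricts to a quasi-isomorphism on every $F_\ell$. It induces an isomorphism on $E^1$ by the five lemma, hence on $E^r$ for all $r\geq1$. It also induces an isomorphism of the filtered groups $H_n(C)=\varinjlim_\ell H_n(F_\ell C)$.

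\subsection{Graphs and projecting decompositions}
Following the conventions of \cite{As}, $X$ is a connected undirected graph, identified with its vertex set and given the path metric $d$. We always assume that $X$ is {\it locally finite}, so that each closed ball $B(x,r)$ is finite. It has {\it bounded geometry} if $\sup_x\#B(x,r)<\infty$ for each $r$. A subgraph is {\it convex} if its own path metric is the restriction of $d$.

\begin{df}\label{decomp}
A {\it projecting decomposition} $(X;G,K)$ consists of subgraphs $G$ and $K$ which together contain all vertices and edges of $X$, such that $U=G\cap K$ is convex in $X$ and there is a map $\pi:G\to U$ with
\[
d_G(g,u)=d_G(g,\pi g)+d_G(\pi g,u)\qquad(g\in G,\ u\in U).
\]
\end{df}

The next lemma is well known; see \cite[Section~4]{L} and \cite{DS}.

\begin{lem}\label{gate}
A projecting decomposition has the following properties.
\begin{enumerate}
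\item[(1)] $G$ and $K$ are convex in $X$.
\item[(2)] $d(g,k)=d(g,\pi g)+d(\pi g,k)$ for all $g\in G$ and $k\in K$.
\item[(3)] $\pi$ fixes $U$ pointwise and does not increase distances.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a shortest path in $X$ between two vertices of $G$. Each maximal run of edges not in $G$ has both ends in $U$, so it can be replaced by a path in $U$ of the same length. The same argument applies to $K$.

(2) Every edge lies in $G$ or in $K$, so a shortest path from $g$ to $k$ passes through some $u\in U$. Hence $d(g,k)=d(g,\pi g)+d(\pi g,u)+d(u,k)\geq d(g,\pi g)+d(\pi g,k)\geq d(g,k)$.

(3) For $u\in U$ we have $0=d(u,u)=2d(u,\pi u)$. For $g,g'\in G$, named so that $d(g',\pi g')\leq d(g,\pi g)$, we have
\[
d(\pi g,\pi g')=d(g,\pi g')-d(g,\pi g)\leq d(g,\pi g')-d(g',\pi g')\leq d(g,g').\qedhere
\]
\end{proof}

\section{Insertions in tuples}\label{tuples}
In this section, we prove the lemma on which the paper rests and give the first of its two applications.

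\subsection{Conventions}\label{conventions}
A tuple $\sigma=(x_0,\dots,x_n)$ has {\it degree} $n$. Its {\it faces} $d_i\sigma$ are obtained by deleting $x_i$, and they are no longer than $\sigma$. We put $\del\sigma=\sum_i(-1)^id_i\sigma$, with $\del=0$ in degree $0$. Let $F_\ell C^\ty_n(X)$ consist of the chains supported on tuples of length at most $\ell$. Since ${\rm diam}\,\sigma\leq L(\sigma)\leq n\,{\rm diam}\,\sigma$, the groups $C^\ty_n(X)=\bigcup_\ell F_\ell C^\ty_n(X)$ are those of \cite{As,NY}, where diameters are bounded instead of lengths.

Two kinds of operators extend term by term from tuples to $F_\ell C^\ty_n(X)$.
\begin{itemize}
\item {\it Deletions}, which send $\sigma$ to the sum of some or all of the terms of $\del\sigma$. A given tuple $(y_0,\dots,y_{n-1})$ receives at most $(n+1)\#B(y_0,\ell)$ contributions.
\item {\it Insertions}, which send $\sigma$ to $\pm\sigma^+$, where $\sigma$ is a face of $\sigma^+$ and $L(\sigma^+)=L(\sigma)$. A given tuple receives at most $n+2$ contributions, one from each face.
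\end{itemize}
Both preserve $F_\ell$, and under bounded geometry both preserve boundedness of coefficients. Each coefficient of the output is a finite sum of coefficients of the input, with signs. Identities between composites of such operators can therefore be checked on single tuples. In particular, $C^\ty_\ast(X)$ is a filtered complex.

\subsection{The insertion lemma}
Let $\Sigma$ be a set of tuples such that the chains supported on $\Sigma$, or else the chains supported outside $\Sigma$, form a subcomplex of $C^\ty_\ast(X)$. Let $Q$ be this subcomplex in the first case, and the quotient by it in the second. Either way, $Q$ consists of the chains supported on $\Sigma$, filtered by length, and its boundary is $\del$ with the terms outside $\Sigma$ discarded.

\begin{lem}\label{insertion}
Suppose that each entry of each $\sigma\in\Sigma$ is declared to be {\rm pinned} or {\rm free}, and that a rule inserts one new entry into $\sigma$ to give $\sigma^+\in\Sigma$. Assume the following.
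\begin{enumerate}
\item[(a)] $L(\sigma^+)=L(\sigma)$. In $\sigma^+$ the new entry is free and the old entries keep their status.
\item[(b)] Deleting a free entry of $\sigma$ gives a tuple in $\Sigma$, for which the rule inserts the same vertex in the same place relative to the remaining entries.
\item[(c)] The terms of $\del\sigma$ which delete pinned entries add up, in $Q$, to a combination of tuples with fewer pinned entries than $\sigma$.
\end{enumerate}
Then $F_\ell Q$ is acyclic for every $\ell$.
\end{lem}
\begin{proof}
Put $h\sigma=(-1)^m\sigma^+$, where $m$ is the position of the new entry. Write $\del=\del'+\del''$ on $Q$, where $\del'$ deletes free entries and $\del''$ deletes pinned ones. Then
\[
\del'h+h\del'=1.
\]
Indeed, deleting the new entry from $h\sigma$ gives $\sigma$. By (a) and (b), deleting a free entry $x_j$ of $\sigma$ gives the same tuple in $\del'h\sigma$ as in $h\del'\sigma$. The two signs are $(-1)^{m+j+1}$ and $(-1)^{j+m}$ if $j\geq m$, and $(-1)^{m+j}$ and $(-1)^{j+m-1}$ if $j<m$, so these terms cancel.

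By (a) and (c), the chain map
\[
T=1-\del h-h\del=-(\del''h+h\del'')
\]
lowers the number of pinned entries. A tuple of degree $n$ has only $n+1$ entries, so $T^{n+2}=0$ on $Q_n$. Hence every cycle $z\in F_\ell Q_n$ is the boundary of $h(1+T+\dots+T^{n+1})z\in F_\ell Q_{n+1}$.
\end{proof}

\subsection{Normalization}
A tuple is {\it degenerate} if $x_i=x_{i+1}$ for some $i$. In its boundary the $i$-th and $(i+1)$-st terms cancel and the others are degenerate. So the chains supported on degenerate tuples form a subcomplex $D$, and we put $N^\ty_\ast(X)=C^\ty_\ast(X)/D$. The classical proof of normalization (compare \cite[Section~8.3]{Wei}) is an instance of Lemma \ref{insertion}.

\begin{prp}\label{normal}
The projection $C^\ty_\ast(X)\to N^\ty_\ast(X)$ is a filtered quasi-isomorphism.
\end{prp}
\begin{proof}
In a degenerate tuple, take the least $i$ with $x_i=x_{i+1}$. Pin $x_0,\dots,x_{i+1}$, and insert another copy of $x_i$ immediately after them. Conditions (a) and (b) are clear. For (c), the deletions of $x_i$ and $x_{i+1}$ cancel, and deleting an earlier entry moves the repetition to the left. Thus every $F_\ell D$ is acyclic.
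\end{proof}

\section{Magnitude and path homology}\label{homologies}
We now recall the groups introduced in \cite{As} and prove the product formula.

\subsection{Magnitude homology}
\begin{df}\label{defmag}
We put $\MC^\ty_{\ast,\ell}(X)=\gr_\ell C^\ty_\ast(X)$ and denote its homology by $\MH^\ty_{\ast,\ell}(X)$.
\end{df}

This complex consists of the chains supported on tuples of length exactly $\ell$, and its boundary retains the faces of length $\ell$. Deleting $x_0$ preserves the length only if $x_1=x_0$. Hence the tuples with $x_0=x$ span a subcomplex $\MC^x_{\ast,\ell}(X)$, whose homology is $\MH^x_{\ast,\ell}(X)$. These tuples lie in the finite set $B(x,\ell)$. The {\it ordinary magnitude homology} is $\MH_{n,\ell}(X)=\bigoplus_x\MH^x_{n,\ell}(X)$.

The {\it norm} of a bounded chain $f$ is $\max_\sigma|f(\sigma)|$, and the norm of a homology class is the least norm of a representative. A bounded family of classes has the supremum norm.

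\begin{prp}\label{product}
Let $f_x$ be the part of a chain $f$ supported on tuples starting at $x$. The map $[f]\mapsto([f_x])_x$ identifies $\MH^{\rm BM}_{n,\ell}(X)$ with $\prod_x\MH^x_{n,\ell}(X)$. Under bounded geometry, it identifies $\MH^{\rm uf}_{n,\ell}(X)$ with the subgroup of bounded families, preserving norms.
\end{prp}
\begin{proof}
We have $\MC^{\rm BM}_{\ast,\ell}(X)=\prod_x\MC^x_{\ast,\ell}(X)$, and cycles and boundaries in a product are computed factor by factor. This gives the first assertion.

In the uniformly finite case the map does not increase norms, and choosing representatives of least norm gives every bounded family a preimage of the same norm. It remains to prove injectivity, so let $f$ be bounded with every $f_x$ a boundary. The complex $\MC^x_{\ast,\ell}(X)$ depends only on the pointed metric subspace $(B(x,\ell),x)$ of $X$. These subspaces have bounded cardinality and integer distances at most $2\ell$, and $f$ takes finitely many values. Hence the triples $(B(x,\ell),x,f_x)$ fall into finitely many isomorphism classes. Choose a chain with boundary $f_x$ for one triple in each class, and transport it to the others. Together these form a bounded chain with boundary $f$.
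\end{proof}

\subsection{Path homology}
A non-degenerate tuple of degree $n$ has length at least $n$, with equality exactly when consecutive entries are adjacent. Thus
\begin{equation}\label{low}
F_\ell N^\ty_n(X)=0\qquad(\ell<n),
\end{equation}
and $A_n=F_nN^\ty_n(X)$ is the group of chains supported on edge paths. We put $A_{-1}=0$.

\begin{df}
We denote by $\PH^\ty_\ast(X)$ the homology of the subcomplex $\Omega_n=A_n\cap\del^{-1}A_{n-1}$ of $N^\ty_\ast(X)$. In other words,
\begin{equation}\label{ph}
\PH^\ty_n(X)=\frac{A_n\cap\ker\del}{A_n\cap\del A_{n+1}}.
\end{equation}
\end{df}

\section{The magnitude--path spectral sequences}\label{mpss}
Let $E^{\ty,r}_{p,q}(X)$ be the spectral sequence of $C^\ty_\ast(X)$. We prove Theorem \ref{T1} by evaluating \eqref{pages}, and then turn to diagonal graphs.

\subsection{The first page and the limit}
\begin{prp}\label{converge}
We have $E^{\ty,1}_{p,q}(X)\cong\MH^\ty_{p+q,p}(X)$, and the spectral sequence converges to $H^\ty_\ast(X)$.
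\end{prp}
\begin{proof}
The first assertion is Definition \ref{defmag}. Write $C=C^\ty_\ast(X)$ and $n=p+q$. Since $F_{-1}C=0$, we have $F_{-1}H_n(C)=0$ and $Z^\infty_{p,q}=F_pC_n\cap\ker\del$. Since $C=\bigcup_pF_pC$, we have $H_n(C)=\bigcup_pF_pH_n(C)$ and $B^\infty_{p,q}=F_pC_n\cap\del C_{n+1}$. Thus $Z^\infty_{p,q}/B^\infty_{p,q}=F_pH_n(C)$, and the image of $Z^\infty_{p-1,q+1}$ in this group is $F_{p-1}H_n(C)$.
\end{proof}

\subsection{The second page}
\begin{prp}\label{second}
We have $E^{\ty,2}_{p,0}(X)\cong\PH^\ty_p(X)$, naturally for inclusions of convex subgraphs.
\end{prp}
\begin{proof}
By Proposition \ref{normal}, the natural projection allows us to compute in $N^\ty_\ast(X)$. There \eqref{low} gives
\[
Z^2_{p,0}=A_p\cap\ker\del,\qquad Z^1_{p-1,1}=0,\qquad B^1_{p,0}=A_p\cap\del A_{p+1}.
\]
So the quotients \eqref{pages} and \eqref{ph} are the same.
\end{proof}

\subsection{Diagonal graphs}
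\begin{prp}\label{diagonal}
If $X$ is diagonal, then $d^r=0$ for $r\geq2$ and $E^{\ty,2}(X)\cong E^{\ty,\infty}(X)$. Moreover, the inclusion $\Omega_\ast\subset N^\ty_\ast(X)$ induces $\PH^\ty_\ast(X)\cong H^\ty_\ast(X)$.
\end{prp}
\begin{proof}
Write $N=N^\ty_\ast(X)$. Propositions \ref{normal} and \ref{product} give $H_n(\gr_\ell N)=0$ for $\ell\neq n$. Hence $E^1$ is concentrated in the row $q=0$, and $d^r=0$ for $r\geq2$.

Let $c\in N_n$ satisfy $\del c\in A_{n-1}$. If $c\in F_\ell N$ with $\ell>n$, then $c$ is a cycle of $\gr_\ell N$, so subtracting a boundary moves it into $F_{\ell-1}N$. Repeating this, we move $c$ into $\Omega_n$ without changing $\del c$. Taking $c$ to be a cycle shows that $H_\ast(\Omega)\to H_\ast(N)$ is surjective. Taking $c$ to be a chain whose boundary is a given cycle of $\Omega$ shows that it is injective. Finally, $F_nH_n(N)=H_n(N)$ by surjectivity and $F_{n-1}H_n(N)=0$ by \eqref{low}, so $E^\infty\cong E^2$ by Propositions \ref{converge} and \ref{second}.
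\end{proof}

\section{Mayer--Vietoris sequences}\label{mv}
Throughout this section, $(X;G,K)$ is a projecting decomposition and $U=G\cap K$. We prove excision by a second use of the insertion lemma, and then read off the four sequences of Theorem \ref{T3}.

\subsection{Filtered excision}
By Lemma \ref{gate}\,(1), a tuple in $U$, $G$ or $K$ has the same length there as in $X$. Call a tuple {\it mixed} if it lies neither in $G$ nor in $K$. The chains which vanish on mixed tuples form a subcomplex $S\subset C^\ty_\ast(X)$.

\begin{prp}\label{excision}
The inclusion $S\to C^\ty_\ast(X)$ is a filtered quasi-isomorphism.
\end{prp}
\begin{proof}
We apply Lemma \ref{insertion} to the mixed tuples and $Q=C^\ty_\ast(X)/S$. Pin the entries outside $U$. In the subsequence of pinned entries, take the first two consecutive terms of which one, $g$, lies in $G$ and the other, $k$, lies in $K$. Insert $\pi g$ next to $g$, on the side facing $k$:
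\[
(\dots,g,\underline{\pi g},u_1,\dots,u_s,k,\dots)\qquad\text{or}\qquad(\dots,k,u_1,\dots,u_s,\underline{\pi g},g,\dots).
\]
Here $s\geq0$ and $u_1,\dots,u_s\in U$. The new entry lies in $U$ and stands between $g$ and a vertex of $K$, so Lemma \ref{gate}\,(2) gives (a). Deleting a free entry does not change the subsequence of pinned entries, which gives (b). Deleting a pinned entry leaves one fewer entry outside $U$, which gives (c). Thus every $F_\ell Q$ is acyclic.
\end{proof}

\begin{eg}
For $g',g\in G\setminus U$ and $k\in K\setminus U$, the operator $T$ of Lemma \ref{insertion} satisfies
\[
T(g,k)=0,\qquad T(g',g,k)=(g',\pi g,k)-(g',\pi g',k),\qquad T^2(g',g,k)=0
\]
in $Q$. So $h$ need not itself be a contraction, and this is why we iterate.
\end{eg}

Now consider the sequence of filtered complexes
\begin{equation}\label{ses}
0\to C^\ty_\ast(U)\xrightarrow{f\mapsto(f,-f)}C^\ty_\ast(G)\oplus C^\ty_\ast(K)\xrightarrow{(f,f')\mapsto f+f'}S\to0.
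\end{equation}
A chain supported both in $G$ and in $K$ is supported in $U$. A chain in $S$ is the sum of its restriction to the tuples in $G$ and a remainder supported in $K$, and restriction preserves bounds on lengths and coefficients. Hence \eqref{ses} is exact, and so are its $F_\ell$ and $\gr_\ell$. By Proposition \ref{excision}, we may replace $S$ by $C^\ty_\ast(X)$ in homology and on each page $E^r$ with $r\geq1$.

\subsection{Coarse and uniformly finite homology}
\begin{prp}\label{MVH}
There is a long exact sequence
\[
\cdots\to H^\ty_n(U)\to H^\ty_n(G)\oplus H^\ty_n(K)\to H^\ty_n(X)\to H^\ty_{n-1}(U)\to\cdots.
\]
\end{prp}
\begin{proof}
This is the homology sequence of \eqref{ses}.
\end{proof}

\subsection{Magnitude and path homology}
\begin{prp}\label{MVM}
For all $n$ and $\ell$, there is a split exact sequence
\[
0\to\MH^\ty_{n,\ell}(U)\to\MH^\ty_{n,\ell}(G)\oplus\MH^\ty_{n,\ell}(K)\to\MH^\ty_{n,\ell}(X)\to0.
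\]
\end{prp}
\begin{proof}
Suppose that a tuple in $G$ of positive degree has exactly one entry $g$ outside $U$. Deleting $g$ strictly shortens it. This is clear if $g$ is an end entry, and if $g$ has neighbors $u,u'\in U$, then
\[
d(u,g)+d(g,u')=d(u,\pi g)+2d(g,\pi g)+d(\pi g,u')>d(u,u').
\]
Therefore restriction to the tuples in $U$ is a chain map $\rho:\MC^\ty_{\ast,\ell}(G)\to\MC^\ty_{\ast,\ell}(U)$. The retraction $(f,f')\mapsto\rho f$ splits $\gr_\ell$ of \eqref{ses} as a sequence of complexes. Now take homology.
\end{proof}

\begin{rem}
This is the same splitting as in \cite{As}. Indeed, $\pi$ strictly shortens any step from $U$ to $G\setminus U$ and lengthens no step, so it induces $\rho$ on $\MC^x_{\ast,\ell}(G)$ for $x\in U$. The proofs of Propositions \ref{excision} and \ref{MVM} also apply verbatim to finitely supported chains, where they recover the excision and Mayer--Vietoris theorems of \cite{HW}.
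\end{rem}

\begin{prp}\label{MVP}
There is a long exact sequence
\[
\cdots\to\PH^\ty_n(U)\to\PH^\ty_n(G)\oplus\PH^\ty_n(K)\to\PH^\ty_n(X)\to\PH^\ty_{n-1}(U)\to\cdots.
\]
\end{prp}
\begin{proof}
The two maps in Proposition \ref{MVM} come from filtered chain maps, so they commute with $d^1$. For $n=\ell$ they form a short exact sequence of the complexes $(E^{\ty,1}_{\ast,0},d^1)$. Take its homology sequence and apply Proposition \ref{second}.
\end{proof}

\subsection{The higher pages}
\begin{prp}\label{MVE}
Suppose that the fibers of $\pi$ are finite, and of bounded cardinality when $\ty={\rm uf}$. For all $r\geq1$ and all $p,q$, there is a split exact sequence
\[
0\to E^{\ty,r}_{p,q}(U)\to E^{\ty,r}_{p,q}(G)\oplus E^{\ty,r}_{p,q}(K)\to E^{\ty,r}_{p,q}(X)\to0.
\]
\end{prp}
\begin{proof}
Apply $\pi$ to tuples entry by entry. A tuple of degree $n$ in $U$ has finitely many preimages, and at most $M^{n+1}$ if the fibers have at most $M$ points. By Lemma \ref{gate}\,(3), we obtain a filtered chain map $\pi_\ast:C^\ty_\ast(G)\to C^\ty_\ast(U)$ which fixes $C^\ty_\ast(U)$. Since \eqref{ses} is exact on every $F_\ell$, the map $(f,f')\mapsto(\pi_\ast f,f+f')$ is an isomorphism of filtered complexes
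\[
C^\ty_\ast(G)\oplus C^\ty_\ast(K)\cong C^\ty_\ast(U)\oplus S
\]
which splits \eqref{ses}. Now apply the additive functor $E^r_{p,q}$.
\end{proof}

\end{document}
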